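\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cnst}[thm]{Construction}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dent}{d_{\mathrm{ent}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nonlinear Repair of Reed-Solomon Codes of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To repair one symbol of an $[n,k]$ Reed-Solomon (RS) code over $\Fp$ from $d$ other symbols, the helpers must send on average at least $\frac1r\log p$ bits each, where $r=d-k+1$. When $p$ is prime and $d>k$, only nonlinear schemes can approach this cut-set bound. Con and Tamo proved that almost all RS codes of dimension $2$ approach it for every failed node and every helper set, and asked whether any code of higher dimension does.

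We show that almost all RS codes of \emph{every} dimension do, for all $d$ at once and also for several simultaneous failures. For every prime we also construct codes that miss the bound by an additive constant. We then bound the additive loss from below when $k\ge3$. Almost all codes lose $\Omega(\sqrt{\log p}/\log\log p)$ bits, which is tight up to the factor $\log\log p$ when $(k,d)=(3,4)$. The best codes lose $r^d$ bits per helper, up to a factor $d^{O(1)}\log n$. The lower bounds hold for arbitrary repair schemes.
\end{abstract}

\tableofcontents

\section{Introduction}
A storage system that uses an erasure code keeps each code symbol on a separate node. When a node fails, its content has to be recomputed from messages sent by some of the survivors. The \emph{repair problem} of Dimakis et al.\ \cite{DGWWR} asks how short these messages can be. We study this problem for RS codes over prime fields, in the regime where the number of nodes is fixed and the field is large.

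\subsection{The setup and previous results}
Let $p$ be a prime and let $\alpha_1,\dots,\alpha_n\in\Fp$ be distinct. The $[n,k]_p$ \emph{RS code} with these evaluation points consists of the vectors $c=(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\Fp[x]$ and $\deg f<k$. A fraction of all RS codes means a fraction of the vectors $(\alpha_1,\dots,\alpha_n)$ with distinct entries. Logarithms are to base $2$.

\begin{defi}
Let $F,D\subseteq[n]$ be disjoint sets of $h$ failed nodes and $d$ helper nodes, where $1\le h\le k<d$, and put
\[ r=d+h-k. \]
A \emph{repair scheme} for $F$ from $D$ is a family of functions $\mu_i:\Fp\to[s_i]$, $i\in D$, such that for every codeword $c$ the messages $\mu_i(c_i)$ determine $(c_\ell)_{\ell\in F}$. Helper $i$ sends $\log s_i$ bits, and the \emph{bandwidth} is $\sum_i\log s_i$. The \emph{excess} of the scheme is
\[ \max_{i\in D}\,\log s_i-\frac hr\log p. \]
\end{defi}

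Any $r$ helpers together send at least $h\log p$ bits, because the symbols of the other $k-h$ helpers are independent of the failed symbols. Averaging gives the \emph{cut-set bound} \cite{DGWWR,CJMRS}: the bandwidth is at least $\frac{dh}{r}\log p$. A scheme with excess $\Delta$ is within $d\Delta$ bits of this bound. Conversely, suppose that $h=1$, $k\ge2$ and the bandwidth is within $\Delta$ bits of the bound. Any $d-1\ge r$ helpers send at least $\frac{d-1}{r}\log p$ bits, so the excess is at most $\Delta$. Thus our lower bounds on the excess also apply to the total bandwidth.

Following \cite{CT}, a family of codes with $p\to\infty$ is \emph{asymptotically $[n,k,d]$ MSR} (minimum storage regenerating) if every single node can be repaired from every set of $d$ helpers with excess $o(\log p)$.

Guruswami and Wootters \cite{GW} characterized the linear repair schemes of RS codes over extension fields. Tamo, Ye and Barg \cite{TYB} built RS codes that meet the cut-set bound, for one or several failures, over extensions of very large degree. Large degree is unavoidable for linear schemes \cite{TYB,AG}, and the least degree at which the bound is met exactly has recently been studied in \cite{FQXF,Li}.

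\subsection{Nonlinear repair schemes}
A linear function on $\Fp$ is zero or bijective, so linear schemes save nothing over a prime field. The first nonlinear schemes are due to Con and Tamo \cite{CT}, whose main result is the following.

\begin{thm}[{\cite[Theorem 3.3]{CT}}]\label{thm:CT}
Fix $2\le d<n$ and $\eps>0$. For large $p$, in at least a $1-\eps$ fraction of the $[n,2]_p$ RS codes, every node can be repaired from any $d$ helpers with excess $O_{n,\eps}(1)$.
\end{thm}

For $k\ge3$ they obtained constant excess only for specially placed helper sets. Their first open problem asks whether asymptotically MSR RS codes exist over prime fields for all $k<d<n$. They also showed that the excess for one failure is always at least $(\log k-1)/r$.

Con, Shutty, Tamo and Wootters \cite{CSTW} later gave schemes with a constant number of bits per helper, but with a total bandwidth above that of trivial repair. Sun \cite{Sun1} analyzed $[4,2]$ codes in terms of the cross-ratio of their evaluation points. He showed that for a harmonic cross-ratio no saving is possible, so ``almost all'' cannot be replaced by ``all''. In \cite{Sun2} he applied interference alignment over large finite fields, including prime fields, to the first-order rate of distributed linear computation with generic coefficients. To our knowledge, the question of Con and Tamo has remained open for every $k\ge3$, and their lower bound on the excess has not been improved for general evaluation points.

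\subsection{Our contribution}
\begin{enumerate}
\item \textbf{Almost all codes (Theorem \ref{thm:generic}).} For every $k\ge 2$, almost all $[n,k]_p$ RS codes are asymptotically MSR. This holds for all $d$ and $h$ simultaneously, with excess $O((\log p)^{1-1/(d-2)})$.

\item \textbf{Explicit codes (Theorem \ref{thm:explicit}).} For all parameters and every prime $p\ge n$, we construct RS codes whose excess is bounded independently of $p$. For one failure it is $O(d\,r^{d+2}\log n)$. For fixed $n$, repair takes time polynomial in $\log p$.

\item \textbf{Typical codes need unbounded excess (Theorem \ref{thm:lower-generic}).} For $k\ge3$, almost all codes need excess $\Omega(\sqrt{\log p}/\log\log p)$. Hence the constant excess in Theorem \ref{thm:CT} is special to dimension $2$. For $(k,d)=(3,4)$ this matches item 1 up to the factor $\log\log p$.

\item \textbf{All codes need exponential excess (Theorem \ref{thm:lower-all}).} For $k\ge3$ and large $p$, a code in which every node is repaired from every $d$ helpers needs excess $\Omega(r^{d-7}/(d\log r))-1$. This matches item 2 up to a factor $d^{O(1)}\log n$.
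\end{enumerate}

Several ingredients are borrowed. Sending a rounded multiple of a symbol is the idea of \cite{CT}; see also \cite{BS}. Aligning interference on a box of monomials is the method of Cadambe and Jafar, used for repair in \cite{CJMRS} and combined with Diophantine approximation in \cite{MOMK}. Giving each node its own independent algebraic generator comes from \cite{TYB}. We transfer that idea to number fields and reduce modulo $p$. The necessity of alignment for linear schemes appears in \cite{SRKR}. The order $\sqrt{\log p}$ parallels the growth of $A+\lambda A$ for transcendental $\lambda$ \cite{KL,CL}, a problem to which Freiman-type theorems have also been applied (see \cite{Sanders}). Our lower bounds use Raghavan's form of the Freiman--Ruzsa theorem \cite{Rag}.

\subsection{Organization of the paper}
Section \ref{sec:framework} gives a sufficient condition for repair. We apply it to random evaluation points in Section \ref{sec:generic} and to explicit ones in Section \ref{sec:explicit}. Section \ref{sec:lower} contains the lower bounds, except for one lemma that is proved in the Appendix. Section \ref{sec:sss} discusses secret sharing, and Section \ref{sec:open} lists open problems.

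\section{A general framework for node repair}\label{sec:framework}
Write $L=\log p$. For $x\in\Fp$, let $\|x\|$ be the distance from $x/p$ to the nearest integer. For an integer $K\ge1$ put $Q_K(x)=\lfloor Kx/p\rfloor$, where $x$ is represented in $\{0,\dots,p-1\}$. This function takes at most $K$ values, and $Q_K(x)=Q_K(x')$ implies $\|x-x'\|<1/K$.

It will be useful to move the evaluation points on the projective line. For a polynomial $g$ of degree less than $r$, let $g(\infty)$ be its coefficient of $x^{r-1}$. Accordingly, $\infty^j$ means $1$ for $j=r-1$ and $0$ for $0\le j<r-1$.

\begin{lemma}\label{lem:checks}
Let $\psi$ be a M\"obius transformation over $\Fp$ and let $\beta_i=\psi(\alpha_i)$. There are nonzero $v_i\in\Fp$ such that for every codeword $c$, the scaled symbols $y_i=v_ic_i$ satisfy
\begin{equation}\label{eq:checks}
\sum_{i\in D\cup F}g(\beta_i)\,y_i=0\qquad\text{for all $g\in\Fp[x]$ with $\deg g<r$.}
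\end{equation}
\end{lemma}
\begin{proof}
Let $w_i=\prod_{j\in (D\cup F)\setminus\{i\}}(\alpha_i-\alpha_j)^{-1}$. By Lagrange interpolation, $\sum_iw_iP(\alpha_i)=0$ whenever $\deg P\le d+h-2$. Write $\psi(x)=(ax+b)/(a'x+b')$ and take $P=f\tilde g$, where $f$ is the polynomial defining $c$ and $\tilde g(x)=(a'x+b')^{r-1}g(\psi(x))$. Then $\deg P\le(k-1)+(r-1)=d+h-2$. Moreover, $\tilde g(\alpha_i)$ equals $g(\beta_i)$ times a nonzero factor that does not depend on $g$. This factor is $(a'\alpha_i+b')^{r-1}$ if $\beta_i\ne\infty$, and $(a\alpha_i+b)^{r-1}$ otherwise.
\end{proof}

From now on we regard $y_i$ as the content of node $i$. We call the points $\beta_i$ \emph{normalized} if three chosen helpers are sent to $\infty,0,1$. Each remaining $\beta_i$ is then a cross-ratio of four evaluation points.

In \cite{CT} each helper rounds one multiple of its symbol. In our schemes it rounds many multiples, each to a lower precision.

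\begin{prop}\label{prop:framework}
Assume that $\beta_\ell\neq\infty$ for $\ell\in F$. Let $\theta_1,\dots,\theta_M\in\Fp$, and let $t,A\ge1$ be integers and $M'\ge1$ a real number, such that the following two conditions hold.
\begin{itemize}
\item[\textup{(A)}] \emph{Alignment.} For each $i\in D$ there is a set $\Omega_i\subseteq\Fp$ with $|\Omega_i|\le M'$ such that every $\theta_s\beta_i^j$ with $s\in[M]$ and $0\le j<r$ equals $b\omega$ for some $\omega\in\Omega_i$ and some integer $|b|\le A$.
\item[\textup{(I)}] \emph{Independence.} If integers $|a_{sj}|<t$ satisfy $\sum_{s=1}^M\sum_{j=0}^{r-1}a_{sj}\theta_s\beta_\ell^j=0$ for all $\ell\in F$, then all $a_{sj}$ are zero.
\end{itemize}
Then $F$ can be repaired from $D$ with each helper sending at most
\begin{equation}\label{eq:bits}
M'\log(4dAt)+\bigl(hL-rM\log(t/2)\bigr)+\log(4d)
\end{equation}
bits.
\end{prop}

\begin{proof}
The message has two parts. The first leaves a short list of candidates for the failed symbols, and the second selects one of them.

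In the first part, helper $i$ sends $Q_K(\omega y_i)$ for all $\omega\in\Omega_i$, where $K=4dAt$. Suppose that two codewords give the same first parts. Let $e$ be the difference of their scaled symbols, and let $z=(e_\ell)_{\ell\in F}$. By (A), $\|\theta_s\beta_i^je_i\|\le A/K$ for all $i\in D$. Put $u_{sj}=(\theta_s\beta_\ell^j)_{\ell\in F}\in\Fp^h$. Applying \eqref{eq:checks} to $e$ with $g=\theta_sx^j$ shows that $z$ lies in
\[ B=\Bigl\{z\in\Fp^h:\ \|\langle u_{sj},z\rangle\|\le\frac1{4t}\ \text{ for all }s,j\Bigr\}. \]

To bound $|B|$, consider
\[ \Phi(z)=\prod_{s,j}\ \sum_{a=0}^{t-1}\exp\bigl(2\pi\mathrm{i}\,a\langle u_{sj},z\rangle/p\bigr). \]
By (I), the $t^{rM}$ vectors $\sum a_{sj}u_{sj}$ with $0\le a_{sj}<t$ are distinct. Parseval's identity therefore gives $\sum_z|\Phi(z)|^2=p^ht^{rM}$. If $z\in B$, the terms of each inner sum lie on an arc of length at most $\pi/2$, so that sum has modulus at least $t/\sqrt2$. Hence
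\begin{equation}\label{eq:list}
|B|\le p^h(2/t)^{rM}.
\end{equation}

It remains to finish the repair with $\log(4d|B|)$ more bits per helper. If $|B|\ge p/2$, this is enough to send the whole symbol. Otherwise choose $w\in\Fp^h$ uniformly at random. For each $z\ne0$, the probability that $\|\langle w,z\rangle\|\le1/(4|B|)$ is at most $1/(2|B|)+1/p$. By the union bound, some $w$ satisfies
\[ \|\langle w,z\rangle\|>\frac1{4|B|}\qquad\text{for all }z\in B\setminus\{0\}. \]
Since $d\ge k$, there are $\lambda_i\in\Fp$ with $\sum_{\ell\in F}w_\ell y_\ell=\sum_{i\in D}\lambda_iy_i$ for all codewords. In the second part, helper $i$ sends $Q_{4d|B|}(\lambda_iy_i)$. If two codewords agree on both parts, then $z\in B$ and $\|\langle w,z\rangle\|<1/(4|B|)$, so $z=0$. The count \eqref{eq:bits} follows from \eqref{eq:list}.
\end{proof}

The two conditions are used with $t^M\approx p^{h/r}$ and $M'\approx M$. The first term of \eqref{eq:bits} is then about $\frac hrL$, and the second is small.

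\section{Asymptotically MSR RS codes of every dimension}\label{sec:generic}

\begin{thm}\label{thm:generic}
Fix $n$ and $\eps>0$. For every large enough prime $p$, at least a $1-\eps$ fraction of the evaluation vectors $(\alpha_1,\dots,\alpha_n)$ have the following property. For all $2\le k<d$ and $1\le h\le\min\{k,n-d\}$, any $h$ nodes of the $[n,k]_p$ RS code can be repaired from any $d$ other nodes with excess
\[ O_{n,\eps}\bigl((\log p)^{1-\frac1{d-2}}\bigr). \]
In particular, these codes are asymptotically $[n,k,d]$ MSR for all $2\le k<d<n$.
\end{thm}

For $k=2$, $h=1$ and $d>3$, Theorem \ref{thm:CT} gives a smaller excess. Theorem \ref{thm:lower-generic} will show that for $k\ge3$ a positive power of $\log p$ is necessary.

\begin{proof}
There are $O_n(1)$ choices of $k,F,D$. It suffices to fix one and to show that the failure probability for random evaluation points can be made arbitrarily small.

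Normalize the points, and condition on the evaluation points of the three chosen helpers. The values $\beta_i$ at the other $u=d-3$ helpers and at the $h$ failed nodes form a uniform tuple of distinct elements from a subset of $\Fp$ of size $p-3$. For large $p$, any event is at most twice as likely under this distribution as under independent uniform elements of $\Fp$. We may therefore work with the latter.

Let $0<\eta<1/2$ be a small constant, and set
\[ T=\lceil L^{1/(u+1)}\rceil,\qquad M=T^u,\qquad t=\lfloor\eta\,p^{h/(rM)}\rfloor. \]
As $L/M\to\infty$, we have $t\ge\frac\eta2p^{h/(rM)}$ for large $p$. Let $\theta_1,\dots,\theta_M$ be the values, at the $u$ remaining helper points, of the monomials of degree less than $T$ in each of $u$ variables.

\medskip\noindent\textbf{Alignment.} At the helpers $\infty,0,1$, each $\beta_i^j$ is $0$ or $1$. At any other helper, multiplication by $\beta_i^j$ raises one exponent by less than $r$. Hence (A) holds with $A=1$ and $M'=M(1+r/T)$.

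\medskip\noindent\textbf{Independence.} First expose the helper points. A nonzero integer vector $(a_s)$ with $|a_s|<t$ defines a nonzero polynomial over $\Fp$ of total degree at most $uT$. By the Schwartz--Zippel lemma, the probability that $\sum_sa_s\theta_s=0$ for some such vector is at most
\[ (2t)^M\frac{uT}{p}\le uT\,p^{h/r-1}=o(1), \]
where we used $h<r$. Suppose that this does not happen. Then for every nonzero array $(a_{sj})$ with $|a_{sj}|<t$, the polynomial $\sum_j(\sum_sa_{sj}\theta_s)x^j$ is nonzero. Now expose the failed points. This polynomial vanishes at all $h$ of them with probability at most $(r/p)^h$. Thus (I) fails with probability at most
\[ o(1)+(2t)^{rM}(r/p)^h\le o(1)+2\eta r^h, \]
which is as small as required for a suitable $\eta=\eta(n,\eps)$.

\medskip\noindent\textbf{Bandwidth.} We have $\frac hrL-M\log(2/\eta)\le M\log t\le\frac hrL$. Hence \eqref{eq:bits} is at most
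\[ \frac hrL+O_{n,\eps}\Bigl(\frac LT+M\Bigr)=\frac hrL+O_{n,\eps}\bigl(L^{u/(u+1)}\bigr), \]
and $u/(u+1)=1-1/(d-2)$.
\end{proof}

\section{Explicit constructions of RS codes}\label{sec:explicit}
The term $L/T$ above is paid for the monomials that leave the box. It disappears if the evaluation points are roots of small integers, because the exponents then wrap around.

\subsection{A toy example}
Suppose that $2,3,5,7,11$ are squares modulo $p$, and let $\alpha_1,\dots,\alpha_5$ be square roots of them. Consider the $[5,3]_p$ RS code, and repair node $5$ from the other four, so that $r=2$. The checks \eqref{eq:checks} read
\[ y_1+\dots+y_4=-y_5,\qquad\alpha_1y_1+\dots+\alpha_4y_4=-\alpha_5y_5. \]
Let $\theta$ range over the $16$ products of subsets of $\{\alpha_1,\dots,\alpha_4\}$. Multiplication by any of $\alpha_1,\dots,\alpha_4$ permutes these products, up to integer factors of size at most $7$.

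Each helper rounds its $16$ multiples $\theta y_i$ to about $p^{1/32}$ levels, which costs $\frac12L+O(1)$ bits. The messages reveal about $L/32$ bits of each of the $32$ values $\theta y_5$ and $\theta\alpha_5y_5$. Condition (I) holds for $t$ of order $p^{1/32}$ because $\mathbb Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11})$ has degree $32$, as we verify in general below.

\subsection{A construction for all parameters and all primes}

\begin{cnst}\label{cnst}
Let $n,m\ge2$, let $q$ be the $(nm)$th prime number, and let $p>q^m$ be a prime. Split the first $nm$ primes into $n$ blocks of size $m$. In block $i$, consider the $m+1$ prefix products, including the empty one. The $m$th powers have index at most $m$ in $\Fp^*$, so two of these products lie in the same coset. Let the integer $a_i>1$ be their quotient, and choose $\alpha_i\in\Fp$ with $\alpha_i^m=a_i$.
\end{cnst}

The $a_i$ are squarefree, pairwise coprime and smaller than $p$, so the $\alpha_i$ are distinct. For primes with $n\le p\le q^m$ we take arbitrary distinct points.

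\begin{thm}\label{thm:explicit}
Let $p\ge n$ be a prime, let $1\le h\le k<d\le n-h$, and suppose that $r=d+h-k$ divides $m$. In the $[n,k]_p$ RS code with the above evaluation points, any $h$ nodes can be repaired from any $d$ other nodes with excess
\[ O\bigl(h(d+h)\,m^{d+h+1}\log(nm)\bigr), \]
where the implied constant is absolute.
\end{thm}

For $h=1$ and $m=r$ the excess is $O(d\,r^{d+2}\log n)$. For $m=\operatorname{lcm}(1,\dots,n)$, one evaluation vector gives excess $O_n(1)$ for all $k,d,h$.

We use a theorem of Besicovitch \cite{Bes}: if $a_1,\dots,a_n>1$ are squarefree and pairwise coprime, and $\xi_i$ is the positive real $m$th root of $a_i$, then the monomials $\prod_i\xi_i^{e_i}$ with $0\le e_i<m$ are linearly independent over $\mathbb Q$.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Set
\[ E=m^{d+h},\qquad A=\prod_{i\in D\cup F}a_i,\qquad t=\Bigl\lfloor\frac{p^{1/E}}{rEA^2}\Bigr\rfloor. \]
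Since $\log q=O(\log(nm))$, we have $\log(drEA)=O((d+h)m\log(nm))$. If $p\le q^m$ or $t=0$, then $L$ itself is within the claimed excess, and the helpers send their whole symbols. Assume otherwise, and take $\beta_i=\alpha_i$.

By Besicovitch's theorem, the ring $R=\Z[\xi_i:i\in D\cup F]$ has a $\Z$-basis consisting of the $E$ monomials with exponents less than $m$. Hence $\xi_i\mapsto\alpha_i$ defines a surjective ring homomorphism $\phi:R\to\Fp$. For $c\in\Z/r\Z$, let $R_c$ be the span of the basis monomials with $\sum_{\ell\in F}e_\ell\equiv c\pmod r$. Since $r\mid m$, each $R_c$ has rank $E/r$, and
\[ \xi_iR_c\subseteq R_c\quad(i\in D),\qquad\xi_\ell R_c\subseteq R_{c+1}\quad(\ell\in F). \]
Let $\mathcal S$ be the set of the $M=hE/r$ basis monomials in $R_0,\dots,R_{h-1}$, and let $\theta_1,\dots,\theta_M$ be their images under $\phi$.

\medskip\noindent\textbf{Alignment.} If $\sigma\in\mathcal S$, $i\in D$ and $j<r$, then $\sigma\xi_i^j$ is $\sigma'$ or $a_i\sigma'$ for some $\sigma'\in\mathcal S$. So (A) holds with $M'=M$.

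\medskip\noindent\textbf{Independence.} Let $s_0,\dots,s_{r-1}$ be integer combinations of $\mathcal S$ with coefficients smaller than $t$ in absolute value. Put $\pi_\ell=\sum_js_j\xi_\ell^j$, and suppose that $\phi(\pi_\ell)=0$ for all $\ell\in F$. We must show that every $s_j$ is zero.

We first show that $\pi_\ell=0$. All conjugates of the basis monomials have modulus at most $A$, so all conjugates of $\pi_\ell$ have modulus less than $rEtA^2\le p^{1/E}$. The norm of $\pi_\ell$ is therefore smaller than $p$ in absolute value. If $\pi_\ell\ne0$, this absolute value is the size of $R/\pi_\ell R$. That ring maps onto $\Fp$, which is a contradiction.

Now let $s_{j,c}$ be the component of $s_j$ in $R_c$. Fix $c$. The component of $\pi_\ell$ in $R_c$ is $G_c(\xi_\ell)$, where
\[ G_c(x)=\sum_{j=0}^{r-1}s_{j,c-j}\,x^j\in\mathbb R[x]. \]
Thus $G_c$ has the $h$ distinct positive roots $\xi_\ell$, $\ell\in F$. It has at most $h$ nonzero coefficients, because $s_{j,c-j}=0$ unless $c-j\in\{0,\dots,h-1\}$ modulo $r$. By Descartes' rule of signs, $G_c=0$. This holds for all $c$, which proves (I).

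\medskip\noindent\textbf{Bandwidth.} We have $p^{1/E}/(2rEA^2)\le t\le p^{1/E}$. Hence \eqref{eq:bits} is at most
\[ \frac hrL+hE\log(4dA)+hE\log(4rEA^2)+\log(4d), \]
which gives the stated excess.
\end{proof}

For fixed $n$ and $m$, the scheme is also efficient. The roots $\alpha_i$ can be found in expected time polynomial in $\log p$. The set $B$ in the proof of Proposition \ref{prop:framework} has bounded size, and it is described by linear inequalities in a bounded number of integer variables. It can therefore be listed by Lenstra's algorithm \cite{Len}, after which $w$ is found by sampling. Finding a codeword consistent with the messages is again an integer program of bounded dimension, so repair takes time polynomial in $\log p$.

\section{Improved lower bounds on the bandwidth}\label{sec:lower}
Throughout this section $h=1$ and $3\le k<d<n$, so $r=d-k+1\ge2$ and $d\ge4$. The functions $\mu_i$ are arbitrary.

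\begin{thm}\label{thm:lower-generic}
Fix $3\le k<d<n$. In all but a $p^{-1/2+o(1)}$ fraction of the $[n,k]_p$ RS codes, every scheme that repairs a node from $d$ helpers has excess
\[ \Omega_n\Bigl(\frac{\sqrt{\log p}}{\log\log p}\Bigr). \]
\end{thm}

\begin{thm}\label{thm:lower-all}
Let $3\le k<d<n$ and $\Delta\ge1$. Suppose that an $[n,k]_p$ RS code has $d+1$ nodes, each of which can be repaired from the other $d$ with excess at most $\Delta$. Then, for an absolute constant $c>0$,
\[ \Delta\ge\frac{c\,Y}{r^7\log(2Y)},\qquad\text{where }Y=\min\bigl\{r^d,\sqrt{\log p}\bigr\}. \]
\end{thm}

The plan is as follows. In a scheme with small excess, all helpers use nearly the same function $\mu$. This function nearly respects addition, as well as multiplication by the normalized helper points. It follows that the failed point cannot satisfy a simple algebraic relation over the helper points. The pigeonhole principle then supplies such a relation.

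\subsection{Almost additive functions}
We write $H$ for Shannon entropy and repeatedly use the inequality $H(X\mid Z)\le H(X'\mid Z)+H(X\mid X',Z)$. Let $U,V,R$ be independent and uniform on $\Fp$. For functions $f,f'$ on $\Fp$, put $f^\theta(x)=f(\theta x)$ and
\[ \partial(f,f')=H\bigl(f(U)\mid f'(U)\bigr)+H\bigl(f'(U)\mid f(U)\bigr). \]
Then $\partial$ satisfies the triangle inequality, and $\partial(f^\theta,f'^{\,\theta})=\partial(f,f')$ for $\theta\ne0$. We call $\mu$ \emph{$\kappa$-additive} if
\[ H\bigl(\mu(U+V)\mid\mu(U),\mu(V)\bigr)\le\kappa. \]
The first lemma is an entropy version of self-correction in linearity testing \cite{BLR}.

\begin{lemma}\label{lem:three}
Suppose that $H(f(U+V+R)\mid f_1(U),f_2(V),R)\le\kappa$, and that $H(f_i(U))\le H(f(U))+\kappa$ for $i=1,2$. Then $\partial(f_1,f_2)\le18\kappa$, and $f_1$ is $12\kappa$-additive.
\end{lemma}
\begin{proof}
Condition further on $V$. Since $V+R$ is uniform and independent of $U$, we obtain the first of the following inequalities for any independent uniform $X,X'$:
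\begin{equation}\label{eq:shift}
H\bigl(f(X')\mid f_1(X),X'-X\bigr)\le\kappa,\qquad H\bigl(f_1(X)\mid f(X'),X'-X\bigr)\le2\kappa.
\end{equation}
The second follows because the two left-hand sides differ by $H(f_1(X))-H(f(X'))\le\kappa$.

Take $U,X,X'$ independent and uniform, and condition on $(X-U,X'-U)$, which is independent of $U$. Applying \eqref{eq:shift} along the chain $f_1(U),f(X),f_1(X'),f(U)$ gives $H(f(U)\mid f_1(U))\le4\kappa$. Hence $H(f_1(U)\mid f(U))\le5\kappa$. The same bounds hold for $f_2$. Thus each of $f_1(U),f_2(U)$ has entropy at most $9\kappa$ given the other.

Finally, condition on $f_1(U)$, $f_1(V)$ and $R$. Revealing in turn $f_2(V)$, $f(U+V+R)$ and $f_1(U+V)$ adds at most $9\kappa$, $\kappa$ and $2\kappa$ to the entropy. The last step uses \eqref{eq:shift} with $X=U+V$ and $X'=U+V+R$. The conditioning on $R$ can be dropped, since $R$ is independent of $(U,V)$.
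\end{proof}

The second lemma is where additive combinatorics enters. Its point is that the term $\log t$ is not multiplied by $m$. It is proved in the Appendix.

\begin{lemma}\label{lem:combination}
Let $\mu$ be $\kappa$-additive, where $\kappa\ge2$. Let $X=\sum_{j=1}^ma_jX_j$ with integers $|a_j|\le t$, where $t\ge1$. Suppose that each of $X,X_1,\dots,X_m$ is uniform on $\Fp$ or constant; they need not be independent. Then
\[ H\bigl(\mu(X)\mid\mu(X_1),\dots,\mu(X_m)\bigr)=O\bigl((m+\log t)\,\kappa\log\kappa\bigr). \]
\end{lemma}

\subsection{An algebraic obstruction to repair}

\begin{prop}\label{prop:obstruction}
Suppose that node $\ell$ can be repaired from $D$ with excess at most $\Delta$, where $\Delta\ge1$. Put $\kappa=r\Delta$, and let the points $\beta_i$ be normalized. Let $\Theta$ be a set of at most $m$ monomials in the helper points other than $\infty,0,1$, closed under taking divisors. Suppose that $\beta_\ell$ is a root of a nonzero $g\in\Fp[x]$ of degree less than $r$, each of whose coefficients has the form $\sum_{\theta\in\Theta}a_\theta\theta$ with integers $|a_\theta|\le t$. Then
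\[ L=O\bigl(r^4(m+\log t)\,\kappa\log\kappa\bigr), \]
where the implied constant is absolute.
\end{prop}

\begin{proof}
Take a uniformly random codeword. Any $k$ of the $y_i$ are independent and uniform, and every linear form in them is uniform or zero. Let $W_i=\mu_i(y_i)$, so that $H(W_i)\le L/r+\Delta$. Write $N=\kappa\log\kappa$.

\medskip\noindent\textbf{Step 1: the cut-set bound is almost tight.}
Split $D=I\cup J$ with $|I|=k-1$ and $|J|=r$. The symbol $y_\ell$ is independent of $y_I$ and is determined by $W_D$. Therefore $H(W_J\mid y_I)\ge L$, and for each $j\in J$,
\begin{equation}\label{eq:fresh}
H\bigl(W_j\mid y_I,W_{J\setminus\{j\}}\bigr)\ge L/r-(r-1)\Delta.
\end{equation}
In particular, the entropies of any two messages differ by at most $\kappa$. Also,
\begin{equation}\label{eq:aligned}
H(W_J\mid W_I,y_\ell)=H(W_J\mid W_I)-L\le\kappa.
\end{equation}

\medskip\noindent\textbf{Step 2: the helpers use dilates of one function.}
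Let $o$ be the helper at $\infty$, and put $\mu=\mu_o$. For $Z\subseteq D\setminus\{o\}$ of size $r-1$, let $g_Z(x)=\prod_{z\in Z}(x-\beta_z)$, so that $g_Z(\infty)=1$. We claim that $\mu$ is $12\kappa$-additive, and that
\begin{equation}\label{eq:dilate}
\partial\bigl(\mu_i,\mu^{g_Z(\beta_i)}\bigr)\le18\kappa\qquad\text{for all }i\in D\setminus(Z\cup\{o\}).
\end{equation}
Since $|D\setminus Z|=k\ge3$, we can choose $j\in D\setminus(Z\cup\{o,i\})$. Let $J=Z\cup\{j\}$, $I=D\setminus J$ and $I'=(I\setminus\{o,i\})\cup\{\ell\}$. The check \eqref{eq:checks} for $g_Z$ reads $-g_Z(\beta_j)y_j=U+V+R$, where
\[ U=y_o,\qquad V=g_Z(\beta_i)y_i,\qquad R=\sum_{a\in I'}g_Z(\beta_a)y_a. \]
These three variables are independent and uniform. By \eqref{eq:aligned}, $H(W_j\mid W_o,W_i,y_{I'})\le\kappa$. The vector $y_{I'}$ is independent of $(U,V)$ and affects $W_j$ only through $R$, so $H(W_j\mid W_o,W_i,R)\le\kappa$. The claim now follows from Lemma \ref{lem:three} with
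\[ f(x)=\mu_j\bigl(-x/g_Z(\beta_j)\bigr),\qquad f_1=\mu,\qquad f_2(x)=\mu_i\bigl(x/g_Z(\beta_i)\bigr). \]

\medskip\noindent\textbf{Step 3: multiplication by helper points is cheap.}
Define $\cost(\theta)=H(\mu(\theta U)\mid\mu(U))$. Then $\cost(0)=\cost(1)=0$ and $\cost(\theta\theta')\le\cost(\theta)+\cost(\theta')$. For $\theta\ne0$ the variables $\mu(\theta U)$ and $\mu(U)$ have equal entropy, so $\cost(\theta)=H(\mu(U)\mid\mu(\theta U))=\frac12\partial(\mu,\mu^\theta)$. Lemma \ref{lem:combination} also gives
\begin{equation}\label{eq:sum}
\cost(\pm\theta_1\pm\dots\pm\theta_s)\le\sum_{j=1}^s\cost(\theta_j)+O(sN).
\end{equation}

Let $a$ be a helper with $\beta_a\notin\{\infty,0,1\}$. Choose a set $Z_0$ of $r-2$ helpers other than $a$ and those at $\infty,0,1$. This is possible since $d-4\ge r-2$. Let $Z=Z_0\cup\{a\}$, and let $Z'$ consist of $Z_0$ and the helper at $1$. Then $g_Z(0)/g_{Z'}(0)=\beta_a$. Apply \eqref{eq:dilate} to both $Z$ and $Z'$, with $i$ the helper at $0$. The triangle inequality gives
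\begin{equation}\label{eq:cheap}
\cost(\beta_a)=O(\kappa).
\end{equation}
This bound is trivial for $\beta_a\in\{0,1\}$. By \eqref{eq:sum}, every difference of two finite helper points has cost $O(N)$. Hence $\cost(g_Z(\beta_i))=O(rN)$ in \eqref{eq:dilate}, and so
\begin{equation}\label{eq:same}
\partial(\mu_i,\mu)=O(rN)\qquad\text{for all }i\in D.
\end{equation}

Order $\Theta$ by degree. Every monomial other than $1$ is an earlier monomial times some $\beta_a$. By \eqref{eq:cheap} and the chain rule, the variables $\mu(\theta U)$, $\theta\in\Theta$, have joint entropy $O(m\kappa)$ given $\mu(U)$. Put $\Gamma=(m+\log t)N$. By Lemma \ref{lem:combination}, every coefficient of $g$ has cost $O(\Gamma)$. Together with \eqref{eq:sum} and \eqref{eq:cheap}, this gives
\begin{equation}\label{eq:values}
\cost(g(\beta_j))=O(r^2\Gamma)\qquad\text{for all }j\in D\setminus\{o\}.
\end{equation}

\medskip\noindent\textbf{Step 4: one message is predictable from the others.}
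Choose $J\subseteq D\setminus\{o\}$ of size $r$, and let $I=D\setminus J$. Since $g\neq0$ has degree less than $r$, some $j_0\in J$ has $g(\beta_{j_0})\ne0$. Since $g(\beta_\ell)=0$, the check \eqref{eq:checks} for $g$ involves only helpers:
\[ g(\beta_{j_0})y_{j_0}=-\sum_{j\in J\setminus\{j_0\}}g(\beta_j)y_j-\sum_{i\in I}g(\beta_i)y_i. \]
Condition on $y_I$ and $W_{J\setminus\{j_0\}}$, and reveal the following variables in order.
\begin{enumerate}
\item The values $\mu(y_j)$ for $j\in J\setminus\{j_0\}$. By \eqref{eq:same}, they add entropy $O(r^2N)$.
\item The values $\mu(g(\beta_j)y_j)$ for the same $j$. By \eqref{eq:values}, they add $O(r^3\Gamma)$.
\item The value $\mu(g(\beta_{j_0})y_{j_0})$. Treating the known sum over $I$ as one term, Lemma \ref{lem:combination} shows that it adds $O(rN)$.
\item The value $\mu(y_{j_0})$, and then $W_{j_0}$. By \eqref{eq:values} and \eqref{eq:same}, they add $O(r^2\Gamma)$.
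\end{enumerate}
Hence $H(W_{j_0}\mid y_I,W_{J\setminus\{j_0\}})=O(r^3\Gamma)$. Comparing with \eqref{eq:fresh} gives $L=O(r^4\Gamma)$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower-generic}]
By the union bound we may fix $\ell$ and $D$. Normalize the points, and let $\rho$ be the point of a fourth helper. Given the evaluation points of the first three helpers, $\rho$ is uniform on a set of size $p-3$. Put $m=\lceil\sqrt L\rceil$ and $t=\lceil p^{1/(2m)}\rceil$.

Call an integer polynomial \emph{small} if its degree is less than $m$ and its coefficients are at most $t$ in absolute value. At most $m(2t+1)^m\le m5^m\sqrt p$ elements of $\Fp$ are roots of nonzero small polynomials. So, except with probability $p^{-1/2+o(1)}$, $\rho$ is not such a root.

Since $(t+1)^{2m}>p$, the pigeonhole principle gives small polynomials $P_0,P_1$, not both zero, with
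\[ P_0(\rho)+P_1(\rho)\beta_\ell=0. \]
By the condition on $\rho$, the polynomial $g(x)=P_0(\rho)+P_1(\rho)x$ is nonzero. Given a scheme, let $\Delta$ be the maximum of $1$ and its excess. Proposition \ref{prop:obstruction} with $\Theta=\{1,\rho,\dots,\rho^{m-1}\}$ gives $L=O_n(\sqrt L\,\kappa\log\kappa)$. Hence $\Delta=\kappa/r=\Omega_n(\sqrt L/\log L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower-all}]
If $r>\sqrt L$, the claim follows from $\Delta\ge1$. Otherwise let $w$ be the largest integer with $w\le d-2$ and $r^w\le\sqrt L$. Put $m=r^w$ and $t=\lceil p^{1/m}\rceil$. Then $m\ge Y/r^2$ and $t<p$.

Send three of the $d+1$ nodes to $\infty,0,1$, and let $\rho_1,\dots,\rho_w$ be the points of $w$ of the others. Consider integer polynomials in $x_1,\dots,x_w$ with degree less than $r$ in each variable and coefficients at most $t$ in absolute value. Since $(t+1)^m>p$, some nonzero such polynomial $P$ vanishes at $(\rho_1,\dots,\rho_w)$ in $\Fp$. Choose $P$ so that it involves only $x_1,\dots,x_s$, with $s$ as small as possible. Then $s\ge1$, because $t<p$. Write
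\[ P=\sum_{j<r}P_j(x_1,\dots,x_{s-1})\,x_s^j. \]
By the minimality of $s$, no nonzero $P_j$ vanishes at $(\rho_1,\dots,\rho_{s-1})$. Thus $g(x)=P(\rho_1,\dots,\rho_{s-1},x)$ is a nonzero polynomial with the root $\rho_s$.

Apply Proposition \ref{prop:obstruction} to the repair of the node at $\rho_s$, taking for $\Theta$ the monomials in $\rho_1,\dots,\rho_{s-1}$ with all exponents less than $r$. Since $m\le L/m$, we have $m+\log t\le3L/m$. Therefore
\[ \kappa\log\kappa=\Omega(m/r^4)=\Omega(Y/r^6). \]
So either $\kappa\ge Y$ or $\kappa=\Omega(Y/(r^6\log(2Y)))$. The theorem follows from $\Delta=\kappa/r$.
\end{proof}

\section{Connection to leakage-resilient secret sharing}\label{sec:sss}
In Shamir's scheme with threshold $k$, the secret is $f(0)$ and the shares are other values of a random polynomial $f$ of degree less than $k$. A repair scheme for the point $0$ is therefore a local leakage attack in the sense of \cite{BDIR}. Boudgoust and Simkin \cite{BS} break leakage resilience with $\log k+O(1)$ bits per share. For fixed $n$, recovering the entire secret requires much more leakage, by the cut-set bound.

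Our results determine how much. RS codes are unchanged by a common translation of the evaluation points, so Theorem \ref{thm:generic} also applies when one point is fixed at $0$. Thus, for almost all choices of share locations and any $d>k\ge2$ shares, leaking $\bigl(\frac1{d-k+1}+o(1)\bigr)\log p$ bits from each share reveals the whole secret. No smaller leading constant suffices.

\section{Concluding remarks and open problems}\label{sec:open}
Over a large prime field, a typical RS code of any dimension can be repaired at the cut-set bound to first order, and suitable codes come within an additive constant of it. For $k\ge3$, the additive loss grows with $p$ for typical codes and is exponential in $d$ for the best ones. The following questions remain.
\begin{enumerate}
\item For $k\ge3$ and $d\ge5$, the exponent of $\log p$ in the excess of a typical code lies between $\frac12$ and $1-\frac1{d-2}$. Is the upper value correct? Our lower bound uses only one of the $d-3$ independent cross-ratios of the helpers.
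\item Can the scheme of Theorem \ref{thm:generic} be decoded in time polynomial in $\log p$? The corresponding integer program has growing dimension.
\item Con and Tamo asked whether efficient nonlinear repair requires a large field. Theorem \ref{thm:lower-all} shows that for fixed $r$ and $\delta>0$, an excess of $O((\log p)^{1/2-\delta})$ forces $p$ to be doubly exponential in $d$. How small can $p$ be if an excess of $\delta\log p$ is allowed?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AG} O. Alrabiah and V. Guruswami. An exponential lower bound on the sub-packetization of MSR codes. \emph{STOC}, 2019.
\bibitem{BDIR} F. Benhamouda, A. Degwekar, Y. Ishai and T. Rabin. On the local leakage resilience of linear secret sharing schemes. \emph{CRYPTO}, 2018.
\bibitem{Bes} A. S. Besicovitch. On the linear independence of fractional powers of integers. \emph{J. London Math. Soc.} 15, 1940.
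\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. System Sci.} 47, 1993.
\bibitem{BS} K. Boudgoust and M. Simkin. Scale, round, break: simple leakage attacks on secret sharing schemes. Cryptology ePrint Archive 2026/833.
\bibitem{CJMRS} V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran and C. Suh. Asymptotic interference alignment for optimal repair of MDS codes in distributed storage. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{CSTW} R. Con, N. Shutty, I. Tamo and M. Wootters. Repairing Reed-Solomon codes over prime fields via exponential sums. \emph{IEEE Trans. Inform. Theory} 70, 2024.
\bibitem{CT} R. Con and I. Tamo. Nonlinear repair of Reed-Solomon codes. arXiv:2104.01652; \emph{IEEE Trans. Inform. Theory} 68, 2022.
\bibitem{CL} D. Conlon and J. Lim. Sums of transcendental dilates. \emph{Bull. London Math. Soc.} 55, 2023.
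\bibitem{DGWWR} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran. Network coding for distributed storage systems. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{FQXF} W. Fang, J. Qiu, S.-T. Xia and F.-W. Fu. The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound. arXiv:2610.37522.
\bibitem{GMT} B. Green, F. Manners and T. Tao. Sumsets and entropy revisited. arXiv:2306.13403.
\bibitem{GW} V. Guruswami and M. Wootters. Repairing Reed-Solomon codes. \emph{IEEE Trans. Inform. Theory} 63, 2017.
\bibitem{KL} S. Konyagin and I. {\L}aba. Distance sets of well-distributed planar sets for polygonal norms. \emph{Israel J. Math.} 152, 2006.
\bibitem{Len} H. W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{Li} Y. Li. Minimum extension degrees for Reed-Solomon codes: exact values and a quadratic transition. arXiv:2610.34377.
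\bibitem{MOMK} A. S. Motahari, S. Oveis-Gharan, M.-A. Maddah-Ali and A. K. Khandani. Real interference alignment: exploiting the potential of single antenna systems. \emph{IEEE Trans. Inform. Theory} 60, 2014.
\bibitem{Rag} R. Raghavan. Improved bounds for the Freiman-Ruzsa theorem. arXiv:2512.11217.
\bibitem{Sanders} T. Sanders. The structure theory of set addition revisited. \emph{Bull. Amer. Math. Soc.} 50, 2013.
\bibitem{SRKR} N. B. Shah, K. V. Rashmi, P. V. Kumar and K. Ramchandran. Interference alignment in regenerating codes for distributed storage: necessity and code constructions. \emph{IEEE Trans. Inform. Theory} 58, 2012.
\bibitem{Sun1} H. Sun. Capacity meets the four subspace problem: distributed linear computation and the cross-ratio. arXiv:2610.42023.
\bibitem{Sun2} H. Sun. Capacity of generic symmetric distributed linear computation: the geometry of relations. arXiv:2611.09636.
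\bibitem{TYB} I. Tamo, M. Ye and A. Barg. The repair problem for Reed-Solomon codes: optimal repair of single and multiple erasures with almost optimal node size. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{Tao} T. Tao. Sumset and inverse sumset theory for Shannon entropy. \emph{Combin. Probab. Comput.} 19, 2010.
\end{thebibliography}

\appendix
\section{Appendix: proof of Lemma \ref{lem:combination}}
For random variables $X,X'$ on $\Fp$, the entropic Ruzsa distance is
\[ \dent(X,X')=H(X-X')-\tfrac12H(X)-\tfrac12H(X'), \]
computed with independent copies. It is symmetric, satisfies the triangle inequality, and obeys $|H(X)-H(X')|\le2\dent(X,X')$ \cite{Tao}. Let $U_S$ denote a uniform element of a set $S$.

A \emph{convex progression} of dimension $e$ is a set $\varphi(\Z^e\cap\mathcal Q)$, where $\mathcal Q\subset\mathbb R^e$ is a convex body symmetric about the origin and $\varphi:\Z^e\to\Fp$ is a homomorphism. We need two known results.

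\begin{thm}[{\cite[Proposition 1.2]{GMT}}]\label{thm:GMT}
For every random variable $X$ on $\Fp$ there is a nonempty $S\subseteq\Fp$ such that $\dent(U_S,X)$ and $\log(|S-S|/|S|)$ are both $O(\dent(X,X)+1)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Rag}}]\label{thm:Rag}
Let $S\subseteq\Fp$ be nonempty with $|S+S|\le K|S|$. For some $f=O(\log(3K)\log\log(3K))$, the set $S$ is covered by at most $2^f$ translates of a convex progression of dimension at most $f$ and size at most $2^f|S|$.
\end{thm}

In \cite{Rag} the progression may be summed with a subgroup. This makes no difference here, since the only nonzero subgroup, $\Fp$, is itself a convex progression of dimension $1$. The earlier bound $f=O(\log^4(2K))$ of \cite{Sanders} could be used instead. It would replace $\kappa\log\kappa$ by $\kappa^4$ throughout, and would give the bound $\Omega_n((\log p)^{1/8})$ in Theorem \ref{thm:lower-generic} and $\Omega(Y^{1/4}r^{-5/2})$ in Theorem \ref{thm:lower-all}.

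\begin{proof}[Proof of Lemma \ref{lem:combination}]
Put $N=\kappa\log\kappa$. We find a convex progression that resembles the fibers of $\mu$, and then replace $\mu$ by rounding with respect to this progression.

\medskip\noindent\textbf{Finding the progression.}
Let $U_w$ be uniform on the fiber $\mu^{-1}(w)$, and let $w,w'$ be independent and distributed as $\mu(U)$. Then $\mathbb E\,H(U_w)=H(U\mid\mu(U))$. By $\kappa$-additivity,
\[ H\bigl(U+V\mid\mu(U),\mu(V)\bigr)\le\kappa+H\bigl(U+V\mid\mu(U+V)\bigr)=\kappa+\mathbb E\,H(U_w). \]
In other words, $\mathbb E\,\dent(U_w,-U_{w'})\le\kappa$. Fix $w'$ so that $X_0=-U_{w'}$ satisfies $\mathbb E\,\dent(U_w,X_0)\le\kappa$. The triangle inequality gives $\dent(X_0,X_0)\le2\kappa$.

By Theorem \ref{thm:GMT}, there is a set $S$ with $\dent(U_S,X_0)=O(\kappa)$ and $|S-S|\le2^{O(\kappa)}|S|$. By the Pl\"unnecke--Ruzsa inequality, also $|S+S|\le2^{O(\kappa)}|S|$. Theorem \ref{thm:Rag} now gives a convex progression $P=\varphi(\Z^e\cap\mathcal Q)$ with $e=O(N)$ and $|P|\le2^{O(N)}|S|$, such that $2^{O(N)}$ translates of $P$ cover $S$.

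For $s\ge1$ let $P_s=\varphi(\Z^e\cap s\mathcal Q)$. These sets are symmetric, $P_s+P_{s'}\subseteq P_{s+s'}$, and
\begin{equation}\label{eq:growth}
|P_s|\le(2s+1)^e|P|.
\end{equation}
To see this, take a maximal set of lattice points in $s\mathcal Q$ with no nonzero difference in $\mathcal Q$. By comparing volumes, it has at most $(2s+1)^e$ elements. By maximality, every lattice point of $s\mathcal Q$ differs from one of them by a lattice point of $\mathcal Q$.

It follows that $|S-P|\le2^{O(N)}|P|$, and hence $\dent(U_S,U_P)=O(N)$. By the triangle inequality, $\mathbb E\,\dent(U_w,U_P)=O(N)$. Taking $U_P$ independent of $U$, we conclude that
\begin{equation}\label{eq:close}
H\bigl(U\mid\mu(U)\bigr)=\log|P|+O(N),\qquad H\bigl(U-U_P\mid\mu(U)\bigr)\le\log|P|+O(N).
\end{equation}

\medskip\noindent\textbf{Rounding.}
Let $\Lambda\subseteq\Fp$ be a maximal set whose translates $\lambda+P$ are pairwise disjoint. By maximality, there is a map $\tau:\Fp\to\Lambda$ with $x-\tau(x)\in P_2$ for all $x$. If $x\in x_0+P_s$, then $\tau(x)+P\subseteq x_0+P_{s+3}$. By disjointness and \eqref{eq:growth},
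\begin{equation}\label{eq:few}
\tau\text{ takes at most }(2s+7)^e\text{ values on any translate of }P_s.
\end{equation}

We claim that $\partial(\mu,\tau)=O(N)$. By \eqref{eq:few}, $U-U_P$ determines $\tau(U)$ up to $9^e$ possibilities. Also $H(U-U_P\mid U)=\log|P|$. Therefore
\[ H\bigl(\tau(U)\mid\mu(U)\bigr)+\log|P|\le H\bigl(\tau(U),U-U_P\mid\mu(U)\bigr)\le\log|P|+O(N), \]
where the last step uses \eqref{eq:close}. So $H(\tau(U)\mid\mu(U))=O(N)$. Each fiber of $\tau$ has at most $|P_2|\le5^e|P|$ elements. Together with \eqref{eq:close}, this gives
\[ H(\tau(U))\ge L-\log|P|-O(N)\ge H(\mu(U))-O(N). \]
Hence $H(\mu(U)\mid\tau(U))=O(N)$ as well, which proves the claim.

\medskip\noindent\textbf{Conclusion.}
Each $X_j$ is uniform or constant, so by the claim the values $\tau(X_1),\dots,\tau(X_m)$ have joint entropy $O(mN)$ given $\mu(X_1),\dots,\mu(X_m)$. Next,
\[ X\in\sum_{j=1}^ma_j\tau(X_j)+P_{2mt}. \]
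By \eqref{eq:few}, revealing $\tau(X)$ adds entropy at most $e\log(4mt+7)$. Finally, revealing $\mu(X)$ adds $O(N)$, again by the claim. The total is $O((m+\log t)N)$.
\end{proof}

\end{document}
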